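\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of two-point concentration for the largest induced tree of $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent Hofstad recently showed that the number of vertices in a largest induced tree of $G_{n,p}$ is concentrated on two values at the expectation threshold when $n^{-1/2}\ln^{3/2}n\ll p\ll \ln^{-2}n$, and that it falls below this threshold when $n^{-1}\ll p\ll n^{-1/2}$. We give a short, self-contained proof of this theorem. In the second moment, small overlaps are reduced to the calculation for independent sets, and all large overlaps are handled by one generating function inequality. The same proof gives two-point concentration down to $p\gg n^{-1/2}\ln n$.

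\section{Introduction}

For a graph $G$, write $T(G)$ for the largest number of vertices in an induced tree of $G$. The random graph $G_{n,p}$ has vertex set $[n]=\{1,\dots,n\}$ and contains each possible edge independently with probability $p$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

For constant $p$, the asymptotic value of $T(G_{n,p})$ was found by Erd\H{o}s and Palka \cite{EP}, and concentration on two consecutive values was proved by Kamaldinov, Skorkin, and Zhukovskii \cite{KSZ}. Buitrago Oropeza \cite{Oropeza} obtained two-point concentration for $n^{-\frac{e-2}{3e-2}+\varepsilon}\le p=o(1)$. Hofstad \cite{Hofstad} then reached $p\gg n^{-1/2}\ln^{3/2}n$, and showed that the first moment predicts the wrong value once $p\ll n^{-1/2}$.

The model for these results is the independence number. Its two-point concentration is due to Bollob\'as and Erd\H{o}s \cite{BE} and Matula \cite{Matula} for constant $p$, and to Bohman and Hofstad \cite{BH} for $p>n^{-2/3+\varepsilon}$. Induced forests were treated in \cite{KZ,AK-forest}. Very recently, Akhmejanova and Kozhevnikov \cite{AK-deletion} proved two-point concentration for a large family of graph classes, trees among them, by an argument for constant $p$.

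Let $X_k$ count the $k$-vertex induced trees of $G_{n,p}$. We prove the following.

\begin{thm}\label{thm:main}
Let $1/n\ll p\ll 1/\ln n$, and let $k_0$ be the largest $k$ with $\EE[X_k]\ge\sqrt{np}$.
\begin{enumerate}
\item[(i)] The largest $k$ with $\EE[X_k]\ge1$ belongs to $\{k_0,k_0+1\}$.
\item[(ii)] If $p\gg n^{-1/2}\ln n$, then whp $T(G_{n,p})\in\{k_0,k_0+1\}$.
\item[(iii)] If $p\ll n^{-1/2}$, then whp $T(G_{n,p})<k_0-1/(4np^2)$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{Hofstad}, which asserts the existence of such a $k_0$ for $1/n\ll p\ll1/\ln^2n$, with the stronger hypothesis $p\gg n^{-1/2}\ln^{3/2}n$ in (ii).

We keep Hofstad's two auxiliary counts: induced trees in which every outside vertex has at least three neighbors, for (ii), and maximal induced trees, for (iii). Our proofs of (i) and (iii) are essentially his. What changes is the second moment estimate, which makes up most of \cite{Hofstad}. There, pairs of trees are sorted by the size of their overlap and by its number $m$ of components. Each class is bounded through an exact enumeration and the volume of a high-dimensional ball, and the dominant $m$ is then located in each of four regions.

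We never fix $m$. If the overlap has at most $99\%$ of the vertices, each shared edge costs more than it gains, so trees are no more correlated than independent sets. For larger overlaps, we impose the three-neighbor condition by an exponential moment. This makes the weight of the overlap a product over its components, and a single inequality then sums over all forests at once.

Section \ref{sec:first} proves (i) and the upper bound in (ii), Section \ref{sec:second} the lower bound in (ii), and Section \ref{sec:drift} part (iii). Section \ref{sec:remarks} has some remarks, and the appendix proves the two counting lemmas that we use.

\subsection{Notation and standard estimates}

We write $G=G_{n,p}$, $d=np$, $q=1-p$ and $\mu_k=\EE[X_k]$, and $G[A]$ is the subgraph induced on $A$. We always assume that $1/n\ll p\ll1/\ln n$ and that $n$ is large. We use Cayley's count $k^{k-2}$ of the trees on a $k$-set, the inequalities
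\[
\binom ab\le\left(\frac{ea}{b}\right)^b,\qquad f!\ge\sqrt{2\pi f}\,(f/e)^f,
\]
and the fact that $\binom nk^{1/k}\sim en/k$ for $1\ll k\ll n$.

\section{First moment calculation}\label{sec:first}

By Cayley's formula,
\[
\mu_k=\binom nk k^{k-2}p^{k-1}q^{\binom{k-1}2},\qquad
\frac{\mu_{k+1}}{\mu_k}=(n-k)p\left(1+\frac1k\right)^{k-2}q^{k-1}\le ed\,q^{k-1}.
\]
Put $\kappa=2\ln(ed)/p$, and suppose that $k=\kappa+O(1/p)$. Then $\ln(1/p)\ll k\ll n$ and $kp^2=o(1)$, so
\[
q^k\sim e^{-kp}=\Theta(d^{-2}),\qquad \mu_k^{1/k}\sim ed\,e^{-kp/2}=e^{(\kappa-k)p/2}.
\]
The first estimate and the ratio bound show that the expectations decrease from such a $k$ onward. Fix $\delta>0$. The second estimate gives $\mu_k\ge e^{\delta k/3}>\sqrt d$ at $k=\lfloor\kappa-\delta/p\rfloor$, and $\mu_k<1$ at $k=\lceil\kappa+\delta/p\rceil$. Hence $k_0=\kappa+o(1/p)$, and whenever $k=k_0+o(1/p)$ we have
\begin{equation}\label{eq:basic}
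kp\sim2\ln d,\qquad q^k\sim e^{-kp}\sim(ed)^{-2},\qquad \frac{\mu_{k+1}}{\mu_k}\sim\frac1{ed}.
\end{equation}
As $\mu_{k_0+1}<\sqrt d$, it follows that $\mu_{k_0+2}=O(d^{-1/2})=o(1)$. The later expectations are smaller still, which proves (i). Any induced tree with at least $k_0+2$ vertices can be cut down to exactly $k_0+2$ by deleting leaves. So Markov's inequality gives
\begin{equation}\label{eq:upper}
T(G)\le k_0+1\quad\text{whp}.
\end{equation}

\section{Second moment calculation}\label{sec:second}

In this section $p\gg n^{-1/2}\ln n$, $k=k_0$ and $\mu=\mu_k\ge\sqrt d$. By \eqref{eq:basic},
\begin{equation}\label{eq:lambda}
k^2=o(n),\qquad\text{and so}\qquad \lambda:=\frac{k^3p}{n}=o(kp)=o(\ln d).
\end{equation}

The letters $A$ and $B$ denote $k$-subsets of $[n]$. Let $X_A$ indicate that $G[A]$ is a tree, and put $\theta=\EE[X_A]=k^{k-2}p^{k-1}q^{\binom{k-1}2}$, so that $\mu=\binom nk\theta$. Let $Y_A$ indicate that $G[A]$ is a tree and every vertex outside $A$ has at least three neighbors in $A$, and put $Y=\sum_AY_A$.

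Independently of $G[A]$, a given outside vertex has at most two neighbors in $A$ with probability $O((kp)^2q^k)=O(k^2/n^2)$. A union bound therefore gives $\EE[Y]\sim\mu$.

\begin{lem}\label{lem:second}
$\displaystyle\sum_{A,B}\EE[Y_AX_B]\le(1+o(1))\mu^2+e^{O(\lambda)}\mu$.
\end{lem}

The left side is at least $\EE[Y^2]$, and $e^{O(\lambda)}=d^{o(1)}=o(\mu)$ by \eqref{eq:lambda}. So the lemma yields
\[
\Pr[T(G)\ge k_0]\ge\Pr[Y>0]\ge\frac{\EE[Y]^2}{\EE[Y^2]}=1-o(1),
\]
which together with \eqref{eq:upper} proves (ii). To prove the lemma, we divide the pairs $(A,B)$ according to $\ell=|A\cap B|$.

\subsection{Case 1: $\ell\le0.99k$}

Here we use only $Y_A\le X_A$. Condition on $G[A]$ being a given tree, and suppose that the forest $F=G[A\cap B]$ has $a$ edges. By Lemma \ref{lem:contain}, at most $k^{k-2}(2/k)^a$ trees on $B$ induce $F$ on $A\cap B$. Each of them equals $G[B]$ with conditional probability $p^{k-1-a}q^{\binom{k-1}2-\binom\ell2+a}$. Since $kp\ge2$, the conditional probability that $G[B]$ is a tree is at most
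\[
\theta\left(\frac{2q}{kp}\right)^{a}q^{-\binom\ell2}\le\theta q^{-\binom\ell2}.
\]
Thus $\EE[X_AX_B]\le\theta^2q^{-\binom\ell2}$, just as for independent sets.

The proportion of pairs with overlap $\ell$ is at most $\binom k\ell(k/n)^\ell$. So this case contributes at most
\[
\mu^2\Bigl(1+\sum_{1\le\ell\le0.99k}b(\ell)^\ell\Bigr),\qquad\text{where}\quad b(\ell)=\frac{ek^2}{n\ell}\,q^{-\ell/2}.
\]
As $\ln b$ is convex, $b$ is largest at an endpoint of $[1,0.99k]$. By \eqref{eq:basic} and \eqref{eq:lambda},
\[
b(1)=O(k^2/n)=o(1),\qquad b(0.99k)=O(kp\,d^{-0.01})=o(1).
\]
The contribution is therefore at most $(1+o(1))\mu^2$.

\subsection{Case 2: $\ell>0.99k$}

Put $j=k-\ell$, fix $A$, and define
\[
\Delta_j=\frac1\theta\sum_{B:\,|B\setminus A|=j}\EE[Y_AX_B].
\]
By symmetry this case contributes $\mu\sum_{0\le j<k/100}\Delta_j$, and clearly $\Delta_0\le1$. Now let $j\ge1$. Fix $B$, and fix a forest $F$ on $A\cap B$ whose components have $f_1,\dots,f_m$ vertices. We estimate three quantities.

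\medskip\noindent\emph{The number of extensions.}
At most $k^{j-1}\prod_i(jf_i)$ trees $T_A$ on $A$ induce $F$ on $A\cap B$. To see this, root $T_A$ at a fixed vertex of $A\setminus B$. Each other vertex of $A\setminus B$ has at most $k$ choices of parent. In the $i$th component of $F$ there are $f_i$ choices for the vertex nearest the root, and $j$ choices for its parent, which lies in $A\setminus B$ because $F$ is induced. These choices determine $T_A$. The same bound holds for trees $T_B$ on $B$.

\medskip\noindent\emph{The probability of a pair of extensions.}
The tree $T_B$ has $j+m-1$ edges outside $F$. Among the pairs of $B$ not contained in $A$, it therefore has $j\ell+\binom j2-(j+m-1)\ge j\ell-m$ non-edges. As $q\ge1/2$,
\[
\Pr\bigl[G[A]=T_A,\ G[B]=T_B\bigr]\le\theta k^{2-k}\,p^{j-1}q^{j\ell}(2p)^m.
\]

\medskip\noindent\emph{The three-neighbor condition.}
Condition on $G[A]=T_A$ and $G[B]=T_B$. The number $\xi$ of edges between $B\setminus A$ and $A\setminus B$ is still binomial with parameters $j^2$ and $p$. If $Y_A=1$, then at least $3j$ edges join $B\setminus A$ to $A$, and at most $j+m-1$ of these end in $A\cap B$. Hence $\xi\ge2j+1-m$, as observed in \cite{Hofstad}. For every $z\ge1$, and whatever the sign of $2j+1-m$, Markov's inequality gives
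\[
\Pr[\xi\ge2j+1-m]\le z^{m-2j-1}\,\EE[z^\xi]\le z^{m-2j-1}e^{j^2pz}.
\]

\medskip
In the product of these bounds, $m$ occurs only through a factor $t^m$, where $t=2j^2pz$. Summing over $F$, we get
\[
\frac{\EE[Y_AX_B]}{\theta}\le k^{2j-k}p^{j-1}q^{j\ell}z^{-2j-1}e^{j^2pz}\sum_F\prod_i\bigl(tf_i^2\bigr).
\]
Put $y=p\sqrt{jk}$. By Lemma \ref{lem:forests} with $s=j/k$, the last sum is at most $t\,k^{k-j}e^{j+2jyz}$. There are at most $\binom kj\binom nj\le(e^2kn/j^2)^j$ choices of $B$, so
\[
\Delta_j\le2j^2\left(\frac{e^3k^2d\,q^\ell}{j^2z^2}\,e^{jpz+2yz}\right)^j.
\]
Now $2j^2\le3^j$, $q^\ell=O(d^{-2}e^{jp})$ by \eqref{eq:basic}, and $jp\le jpz\le yz$. Hence there is an absolute constant $C$ such that
\begin{equation}\label{eq:master}
\Delta_j\le\left(\frac{Ck^2e^{4yz}}{d\,j^2z^2}\right)^j\qquad\text{for every }z\ge1.
\end{equation}

Take $z=\max\{1,1/y\}$. If $y\le1$, then \eqref{eq:master} reads
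\[
\Delta_j\le\left(\frac{Ce^4\lambda}{j}\right)^j\le\frac{(Ce^4\lambda)^j}{j!}.
\]
If $y>1$, then $k/j=(kp/y)^2<(kp)^2$, while $y\le kp/10$ gives $e^{4y}=O(d^{4/5})$. So the base in \eqref{eq:master} is $O((kp)^4d^{-1/5})=o(1)$, uniformly in $j$. Altogether,
\[
\sum_{0\le j<k/100}\Delta_j\le\exp(Ce^4\lambda)+o(1).
\]
Adding the two cases proves Lemma \ref{lem:second}, and with it part (ii).

\section{Drift below the expectation threshold}\label{sec:drift}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Put $h=1/(4np^2)$. Then $h\to\infty$ and $hp=1/(4d)\to0$, so \eqref{eq:basic} holds uniformly for $k_0-h\le k\le k_0+1$. For these $k$ we have
\[
\mu_k\le(3d)^{h+2}\mu_{k_0+2}\le d^{(1+o(1))h},\qquad
(n-k)kpq^{k-1}\sim\frac{2n\ln d}{(ed)^2}=\frac8{e^2}\,h\ln d.
\]
No vertex outside a largest induced tree has exactly one neighbor in it, since such a vertex could be added to the tree. Counting the induced trees with this property gives
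\[
\Pr[T(G)=k]\le\mu_k\bigl(1-kpq^{k-1}\bigr)^{n-k}\le d^{(1-8/e^2+o(1))h}.
\]
Because $e^2<8$, the sum of these bounds over the at most $h+2$ values of $k$ tends to $0$. By \eqref{eq:upper}, whp $T(G)<k_0-h$.
\end{proof}

\section{Closing remarks}\label{sec:remarks}

In \cite{Hofstad}, $k_0$ is defined by the cutoff $\ln(np)$ where we use $\sqrt{np}$. Our proof also gives the original theorem with that choice. Sections \ref{sec:first} and \ref{sec:drift} work for any cutoff between $\omega(1)$ and $o(d)$. Section \ref{sec:second} needs only $e^{O(\lambda)}=o(\mu)$, and $\lambda\to0$ when $p\gg n^{-1/2}\ln^{3/2}n$.

Hofstad points out that for smaller $p$ the condition $\mu\to\infty$ no longer makes the variance of $Y$ negligible. Lemma \ref{lem:second} shows that the loss is at most a factor $e^{O(\lambda)}$, which the larger cutoff absorbs. This accounts for the extra range in (ii). We use $k^2=o(n)$ both in Case 1 and to obtain $\EE[Y]\sim\mu$, and we do not decide whether two-point concentration continues when $p=O(n^{-1/2}\ln n)$.

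\appendix

\section*{Appendix: two counting lemmas}

The first lemma follows from a classical formula (see Moon \cite{Moon}), whose derivation we include. Other bounds on the number of extensions of a forest serve a similar purpose in \cite{KSZ,Oropeza}.

\begin{lem}\label{lem:contain}
A forest with $a$ edges on a subset of $[k]$ is contained in at most $k^{k-2}(2/k)^a$ trees on $[k]$.
\end{lem}

\begin{proof}
Add isolated vertices so that the forest spans $[k]$, and let its $c=k-a$ components have sizes $f_1,\dots,f_c$. The case $c=1$ is immediate. Otherwise, contract the components. Each tree $\tau$ on $[c]$ then arises from $\prod_if_i^{\deg_\tau(i)}$ of the trees to be counted. Since $i$ occurs $\deg_\tau(i)-1$ times in the Pr\"ufer code of $\tau$, the total is $(\sum_if_i)^{c-2}\prod_if_i=k^{k-2-a}\prod_if_i$. Finally, $\prod_if_i\le\prod_i2^{f_i-1}=2^a$.
\end{proof}

The second lemma replaces the estimate in \cite{Hofstad} for forests with a prescribed number of components. Its proof uses the standard device of bounding a coefficient of a generating function by a value of that function (see \cite{FS}).

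\begin{lem}\label{lem:forests}
For every integer $\ell\ge1$ and all $s,t>0$,
\[
\sum_F\prod_i\bigl(tf_i^2\bigr)\le t\,\ell^\ell\exp\left(s\ell+\frac t{\sqrt{2s}}\right),
\]
where $F$ runs over the forests on $[\ell]$ and the $f_i$ are the sizes of the components of $F$.
\end{lem}

\begin{proof}
Put $w(f)=f^fe^{-f}/f!$. Since $w(f)\le(2\pi f)^{-1/2}$,
\begin{equation}\label{eq:laplace}
\sum_{f\ge1}w(f)e^{-sf}\le\int_0^\infty\frac{e^{-sx}}{\sqrt{2\pi x}}\,dx=\frac1{\sqrt{2s}}.
\end{equation}
List the $m$ components of $F$ with the one containing vertex $1$ first, and the others in any of $(m-1)!$ orders. For given sizes there are $(\ell-1)!\,f_1/\prod_if_i!$ choices of their vertex sets and $\prod_if_i^{f_i-2}$ choices of their edges. So the sum in the lemma equals
\[
(\ell-1)!\,e^\ell\sum_{m\ge1}\frac{t^m}{(m-1)!}\sum_{f_1+\dots+f_m=\ell}f_1w(f_1)\prod_{i=2}^mw(f_i).
\]
The sequence $fw(f)$ increases, since its consecutive ratios are $(1+1/f)^{f+1}/e>1$. Thus $(\ell-1)!\,e^\ell f_1w(f_1)\le\ell!\,e^\ell w(\ell)=\ell^\ell$. Multiply each term by $e^{s(\ell-f_2-\dots-f_m)}\ge1$, and then let $f_2,\dots,f_m$, which determine $f_1$, range over all positive integers. By \eqref{eq:laplace}, the result is at most
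\[
\ell^\ell e^{s\ell}\sum_{m\ge1}\frac{t^m}{(m-1)!}\,(2s)^{-(m-1)/2}=t\,\ell^\ell\exp\left(s\ell+\frac t{\sqrt{2s}}\right).\qedhere
\]
\end{proof}

\end{document}
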